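\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\cA{{\mathcal A}} \def\cD{{\mathcal D}} \def\cE{{\mathcal E}}
\def\cH{{\mathcal H}} \def\cI{{\mathcal I}} \def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\sF{{\mathfrak F}} \def\sG{{\mathfrak G}} \def\sL{{\mathfrak L}}
\def\sM{{\mathfrak M}}
\def\dC{{\mathbb C}} \def\dR{{\mathbb R}}
\def\dom{{\rm dom\,}} \def\ran{{\rm ran\,}} \def\dist{{\rm dist}}
\def\RE{{\rm Re\,}} \def\I{{\rm i}}
\def\uphar{{\upharpoonright\,}} \def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Symmetric operators with prescribed domains of powers}
\author{Claude}
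\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which linear manifolds in a separable Hilbert space are of the form ${\rm dom\,}S^n$, $n\ge2$, for a closed densely defined symmetric operator $S$. They are the operator ranges, with the sole exception of the closed subspaces of finite nonzero codimension.

Necessary and sufficient conditions are obtained for a pair of linear manifolds to be $({\rm dom\,}S,{\rm dom\,}S^n)$ when the first one is thick, as the usual Sobolev spaces are. When the first one is compactly embedded, we characterize the pairs $({\rm dom\,}S,{\rm dom\,}S^2)$ together with the deficiency indices. For the Sobolev scale we show that ${\rm dom\,}S^n=H^{s_n}$ is possible for all $n$ simultaneously if and only if the increments $s_{n+1}-s_n$ are nondecreasing and logarithmically convex. In each case $S$ can be chosen positive definite.
\end{abstract}
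\maketitle

\section{Introduction}
Let $S$ be a closed densely defined symmetric operator in an infinite-dimensional separable complex Hilbert space $\cH$. Following Arlinski\u{\i} \cite{Arl24}, one distinguishes four possibilities for $\dom S^2$. This linear manifold can be
\begin{enumerate}
\item[(I)] a core of $S$;
\item[(II)] dense in $\cH$ without being a core of $S$;
\item[(III)] neither trivial nor dense;
\item[(IV)] trivial.
\end{enumerate}
Only (I) occurs if a deficiency index of $S$ is finite. The case (IV) was discovered by Na\u{\i}mark \cite{Nai}, and Chernoff \cite{Ch} found a semibounded example. Schm\"udgen \cite{Sch} showed that every unbounded selfadjoint operator has restrictions of type (IV). He also studied the type (II) and the higher powers. Extensions of his results and further examples are due to Brasche and Neidhardt \cite{BN}, Arlinski\u{\i} and Zagrebnov \cite{AZ}, and Dehimi and Mortad \cite{DM}. In \cite{Arl23,Arl24} families of operators of all four types are obtained from maximal dissipative operators, and criteria for the type of a given $S$ are proved.

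These works describe how large $\dom S^2$ can be. Here we ask which linear manifold it can be. More precisely, we study the following inverse problem:

\smallskip
\textit{given linear manifolds $\cD$, $\cR$ and an integer $n\ge2$, decide whether there is a closed symmetric operator $S$ with $\dom S=\cD$ and $\dom S^n=\cR$.}
\smallskip

The manifold $\cD$ is always assumed to be dense. Both $\cD$ and $\cR$ have to be operator ranges. Moreover, $\cR$ has to be \textit{$n$-subordinate} to $\cD$, that is, $\cR\subseteq\dom A^n$ for some selfadjoint $A\ge I$ with $\dom A=\cD$ (Lemma \ref{nec}). For $n=2$ this condition is equivalent to an inequality of Landau type for systems of vectors, in which $A$ does not appear (Proposition \ref{landau}). We call $\cD=\dom A$ \textit{thick} if the spectral measure $E_A$ of $A$ satisfies
\[
\lim_{t\to\infty}\dim\ran E_A((t,ct])=\infty\quad\mbox{for some } c>1 .
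\]
The Sobolev spaces of positive order on $\dR^d$, on smooth bounded domains and on closed manifolds are thick. We prove the following.

\smallskip
({\bf a}) A linear manifold is $\dom S^n$ for some closed densely defined symmetric $S$ $\Longleftrightarrow$ it is an operator range and is not a closed subspace of finite nonzero codimension (Corollary \ref{single}).

\smallskip
({\bf b}) For thick $\cD$ the problem is solvable $\Longleftrightarrow$ $\cR$ is $n$-subordinate to $\cD$ (Theorem \ref{thick}). For $n=2$ this equivalence holds for no other $\cD$ (Theorem \ref{sharp}).

\smallskip
({\bf c}) Let $n=2$ and let the embedding $\cD\hookrightarrow\cH$ be compact. Denote by $1/a_j$ and $1/b_j$ the singular numbers of $\cD\hookrightarrow\cH$ and $\cR\hookrightarrow\cD$. Then there is a solution with infinite deficiency indices $\Longleftrightarrow$
\[
\cR\mbox{ is $2$-subordinate to }\cD\quad\mbox{and}\quad \sup_{k}\,\limsup_{j\to\infty}\frac{a_{j+k}}{b_j}<\infty .
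\]
Each finite value of the deficiency indices is characterized as well (Theorem \ref{compact}).

\smallskip
({\bf d}) Let $H^s$ be the Sobolev scale on $\dR^d$ or on a closed manifold, and let $0=s_0<s_1<\dots$. There is a closed symmetric $S$ with $\dom S^n=H^{s_n}$ for all $n$ $\Longleftrightarrow$
\[
1\le\frac{s_2-s_1}{s_1-s_0}\le\frac{s_3-s_2}{s_2-s_1}\le\frac{s_4-s_3}{s_3-s_2}\le\dots
\]
(Theorem \ref{all}).

\smallskip
In ({\bf a})--({\bf d}) a solution, if there is one, can be chosen positive definite. For example, every operator range contained in $H^2(\dR)$ is the domain of the square of a closed positive definite operator defined on $H^1(\dR)$. On the other hand, if $\dom S=H^1$, $\dom S^2=H^3$ and $\dom S^3=H^s$, then $s\ge7$.

We do not classify the pairs $(\cD,\cR)$ for which $\cD$ is neither thick nor compactly embedded, although we show that all the types (I)--(IV) occur on every dense operator range $\cD\ne\cH$ (Corollary \ref{four}). Note also that we prescribe the domain of $S$, whereas in \cite{Sch,BN,AZ} an extension of $S$ is prescribed. The latter problem is not considered here.

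All solutions are obtained by one scheme. We split $\cH$ into spectral blocks of $A$, as is usual for operator ranges \cite{FW}, and attach a positive definite operator $S_W$ to a block triangular isometry $W$. The prototype of $S_W$ is a Jacobi matrix with rapidly growing off-diagonal entries, cf.\ \cite[Chapter VII]{Ber}. Then we add $K+K^*$, where $K$ takes its values in $\ker W^*$. The terms $S_Wf$ and $Kf$ cannot cancel each other, so $K$ reduces the domains of the powers in a controlled way. For ({\bf c}) the isometry $W$ has to be adapted to $\cR$. This step is modelled on the construction of triangular isometries in the theory of time-varying systems \cite{DV} and on the similarity of close nests \cite{Lance}; the versions that we need are proved below.

\vskip 0.3cm
\textit{Notations}

Subspaces are closed linear manifolds, and $P_\sL$ is the orthogonal projection onto a subspace $\sL$. For an orthogonal projection $P$ we put $P^\perp=I-P$. The sign $\uphar$ stands for restriction and $\I$ for the imaginary unit. An operator is called invertible if it is bounded and has a bounded everywhere defined inverse. A symmetric operator $S$ is positive definite if $(Sf,f)\ge\delta\|f\|^2$ on $\dom S$ for some $\delta>0$. If such an $S$ is closed, both of its deficiency indices equal $\dim(\ran S)^\perp$.

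\section{Operator ranges and subordination}\label{sec2}

An \textit{operator range} is the range of a bounded operator in $\cH$. We use the following facts from \cite{FW}. Each operator range is the range of a bounded nonnegative operator. A linear manifold $\cR$ is an operator range if and only if it is a Hilbert space with respect to some norm $\|\cdot\|_\cR\ge\|\cdot\|$. By the closed graph theorem any two such norms are equivalent, and inclusions between operator ranges are continuous. By the second representation theorem \cite[Section VI.2]{Ka} there is a selfadjoint operator $B\ge I$ in the closure of $\cR$ with $\dom B=\cR$ and $\|Bf\|=\|f\|_\cR$.

Throughout, $\cD$ is a dense operator range. A selfadjoint operator $A\ge I$ with $\dom A=\cD$ is called a \textit{generator} of $\cD$.

\begin{definition}
A linear manifold $\cR$ is $n$-subordinate to $\cD$ if it is an operator range and $\cR\subseteq\dom A^n$ for at least one generator $A$ of $\cD$.
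\end{definition}

\begin{lemma}\label{nec}
Let $S$ be a closed densely defined symmetric operator. Then
\begin{enumerate}
\item $\dom S^n$ is $n$-subordinate to $\dom S$ for each $n\ge1$;
\item if a deficiency index of $S$ is finite, then $\dom S^2$ is a core of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $S$ is closed and $\|(S+\I I)f\|\ge\|f\|$, the manifold $\dom S^n$ is complete in the norm $\|(S+\I I)^nf\|$. The operator $A=(I+S^*S)^{1/2}$ is a generator of $\dom S$, and $I+S^2\subseteq A^2$. Hence $\dom S^k\subseteq\dom A^k$ implies $\dom S^{k+2}\subseteq\dom A^{k+2}$, which proves (1). Statement (2) is known, see \cite[Proposition 3.2]{GS} or \cite[Introduction]{Arl24}.
\end{proof}

For $n=2$ subordination can be expressed through the norms alone. Given $f,h\in\cH$, denote by $[f,h]$ the function $g\mapsto\RE\big((f,g)\overline{(h,g)}\big)$ on $\cH$.

\begin{proposition}\label{landau}
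For an operator range $\cR\subseteq\cD$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\cR$ is $2$-subordinate to $\cD$;
\item[(ii)] there is a constant $C$ such that for all finite systems $u_i,v_j,h_k\in\cD$ and $f_k\in\cR$ the pointwise inequality
\[
\sum_i[u_i,u_i]\le\sum_j[v_j,v_j]+\sum_k[f_k,h_k]
\]
implies
\[
\sum_i\|u_i\|_\cD^2\le C\sum_j\|v_j\|_\cD^2+C\sum_k\|f_k\|_\cR\|h_k\| .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii). Let $\cR\subseteq\dom A^2$, and let $\{e_l\}\subset\cD$ be an orthonormal basis of $\cH$. Evaluate the pointwise inequality at $g=Ae_l$ and sum over $l$. This gives
\[
\sum_i\|Au_i\|^2\le\sum_j\|Av_j\|^2+\sum_k\RE(A^2f_k,h_k),
\]
and (ii) follows.

(ii)$\Rightarrow$(i). By polarization, each $\Phi$ in the real linear span of the functions $[f,h]$, $f,h\in\cD$, has a representation
\[
\Phi=\sum_j[v_j,v_j]+\sum_k[f_k,h_k]-\sum_i[u_i,u_i]
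\]
with vectors as in (ii). Let $p(\Phi)$ be the infimum of
\[
C\sum_j\|v_j\|_\cD^2+C\sum_k\|f_k\|_\cR\|h_k\|-\sum_i\|u_i\|_\cD^2
\]
over all such representations. By (ii), $p(0)=0$. Adding a fixed representation of $-\Phi$, we see that $p(\Phi)>-\infty$. So $p$ is sublinear, and the Hahn--Banach theorem gives a linear functional $\ell\le p$. The real symmetric bilinear form $\ell([f,h])$ does not change when $f$ and $h$ are both multiplied by $\I$. It is therefore the real part of a Hermitian form $\mathfrak q$ on $\cD$, and $\ell\le p$ yields
\[
\|u\|_\cD^2\le\mathfrak q(u,u)\le C\|u\|_\cD^2,\qquad |\mathfrak q(f,h)|\le C\|f\|_\cR\|h\|\quad(u,h\in\cD,\ f\in\cR).
\]
The first estimate shows that $\mathfrak q(f,h)=(Af,Ah)$ for a generator $A$ of $\cD$. The second one shows that $\cR\subseteq\dom A^2$.
\end{proof}

\begin{remark}
A special case of (ii) is the Landau inequality $\|f\|_\cD^2\le C\|f\|_\cR\|f\|$. This inequality alone is not sufficient. Even the stronger condition that $\cR=\dom X^2$ for a selfadjoint $X\ge I$ with $\dom X\subseteq\cD$ is not sufficient. Indeed, let $\cH=\bigoplus_{k\ge1}\dC^2$, let $X=\bigoplus_k{\rm diag}(k,k^2)$, and define $\cD$ by the norm
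\[
\|f\|_\cD^2=\|f\|^2+\sum_k|kx_k+k^2y_k|^2,\qquad f=\{(x_k,y_k)\}.
\]
Since $[f,f]\le[f-h,f-h]+[2f,h]$, condition (ii) would give
\[
\|f\|_\cD^2\le C\|f-h\|_\cD^2+2C\|X^2f\|\|h\|.
\]
For $f=(1,0)$ and $h=(0,1/k)$ in the $k$-th summand this implies $k^2\le 2C+2Ck$, which fails for large $k$.
\end{remark}

Finally, thickness does not depend on the generator. If $A$ and $A'$ are generators of $\cD$, choose $C\ge 1$ with $\|A'A^{-1}\|\le C$ and $\|AA'^{-1}\|\le C$. A unit vector $f\in\ran E_A((t,ct])$ satisfies $\|A'f\|\le Cct$ and $\|A'^{-1}f\|\le C/t$. Thus its components in the spectral subspaces of $A'$ below $t/(2C)$ and above $2Cct$ have norms at most $1/2$. Hence $E_{A'}((t/(2C),2Cct])$ is injective on $\ran E_A((t,ct])$.

\section{Symmetric operators associated with triangular isometries}\label{sec3}

\subsection{The block decomposition}
Fix an unbounded selfadjoint operator $A\ge I$ and numbers $q\ge10^4$, $t_0\ge1$. Set $P(t)=E_A([1,t])$ and, for $j\ge0$,
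\[
t_j=t_0q^j,\quad P_j=P(t_j),\quad \Delta_j=P_j-P_{j-1},\quad \cK_j=\ran\Delta_j,
\]
where $P_{-1}=0$. Put $\Lambda=\sum_jq^j\Delta_j$ and $\|f\|_s=\|\Lambda^sf\|$ for $s\in\dR$. Then
\[
\cH^s:=\dom\Lambda^s=\dom A^s\qquad(s\ge0).
\]
A bounded operator is called \textit{upper triangular} if it leaves all the subspaces $P_j\cH$ invariant.

\begin{lemma}\label{upper}
If $X$ is upper triangular, then $\|Xf\|_s\le\|X\|\,\|f\|_s$ for $s\ge0$ and $f\in\cH^s$. If, in addition, $\|X\|<1$, then $I+X$ maps each $\cH^s$ bijectively onto itself.
\end{lemma}
\begin{proof}
The estimate follows from $P_j^\perp X=P_j^\perp XP_j^\perp$ and
\begin{equation}\label{tails}
\|f\|_s^2=\|f\|^2+\sum_{j\ge0}\big(q^{2s(j+1)}-q^{2sj}\big)\|P_j^\perp f\|^2 .
\end{equation}
The second assertion follows from the Neumann series.
\end{proof}

\subsection{The operators $S_W$}
\begin{definition}
An isometry $W$ in $\cH$ is admissible if $W^*$ is upper triangular, $\Delta_jW\Delta_j\ge0$ for all $j$, and the subspace $\cE:=\ker W^*$ reduces $\Lambda$.
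\end{definition}

\begin{proposition}\label{model}
For each admissible isometry $W$ there is a closed symmetric operator $S_W$ with domain $\cH^1$ and with both deficiency indices equal to $\dim\cE$ such that
\begin{equation}\label{bounds}
\tfrac12\|f\|_1\le\|S_Wf\|\le\tfrac32\|f\|_1,\qquad (S_Wf,f)\ge\tfrac1{20}\|f\|_{1/2}^2 .
\end{equation}
Moreover, for $f\in\cH^1$, $e\in\cE$ and $s\ge0$,
\begin{equation}\label{key}
S_Wf+e\in\cH^s\quad\Longleftrightarrow\quad W\Lambda f\in\cH^s\ \mbox{ and }\ e\in\cH^s .
\end{equation}
\end{proposition}
\begin{proof}
The block diagonals $W_l=\sum_j\Delta_{j+l}W\Delta_j$ of $W$ are contractions. Define
\[
Z=\tfrac1{10}I+\sum_{l\ge1}q^{-l}W_l^*,\qquad S_W=(W+Z)\Lambda .
\]
The operator $Z$ is upper triangular and $\|Z\|<1/2$. This gives the first estimate in \eqref{bounds}, so $S_W$ is closed. For $i>j$ we have
\[
\Delta_iS_W\Delta_j=q^j\Delta_iW\Delta_j=(\Delta_jS_W\Delta_i)^*,\qquad
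\Delta_jS_W\Delta_j=q^j\big(\Delta_jW\Delta_j+\tfrac1{10}\Delta_j\big).
\]
Hence $S_W$ is symmetric on the linear span of the $\cK_j$, and by continuity on $\cH^1$. With $\xi_j=q^{j/2}\|\Delta_jf\|$ we get
\[
(S_Wf,f)\ge\frac1{10}\sum_j\xi_j^2-2\sum_{i>j}q^{(j-i)/2}\xi_i\xi_j
\ge\Big(\frac1{10}-\frac2{\sqrt q-1}\Big)\sum_j\xi_j^2,
\]
which proves the second estimate. Since $W^*W=I$ and $W^*e=0$,
\[
S_Wf+e=(I+ZW^*)(W\Lambda f+e).
\]
By Lemma \ref{upper} the operator $I+ZW^*$ is a bijection of each $\cH^s$. Therefore $\ran S_W$ has codimension $\dim\cE$. The mutually orthogonal subspaces $\ran W$ and $\cE$ reduce $\Lambda$, so \eqref{key} follows too.
\end{proof}

\subsection{Perturbations of $S_W$}
\begin{proposition}\label{cut}
Let $W$ be admissible and let $\cE\cap\cK_j\ne\{0\}$ for infinitely many $j$. Let $\cR$ be an arbitrary operator range and let $n\ge1$ be an integer. Then there is a bounded operator $K$ such that $S=S_W+K+K^*$ is closed and positive definite, has infinite deficiency indices, and satisfies for $f\in\cH^1$
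\begin{align*}
Sf\in\cH^k&\ \Longleftrightarrow\ W\Lambda f\in\cH^k\qquad(0\le k\le n-1),\\
Sf\in\cH^n&\ \Longleftrightarrow\ W\Lambda f\in\cH^n\ \mbox{ and }\ f\in\cR .
\end{align*}
\end{proposition}
\begin{proof}
Write $\Lambda^{-n}\cR=\ran X$ with a bounded $X\ge0$, and set $X_k=(X^2+k^{-1}I)^{-1}$. By the spectral theorem, $x\in\ran X$ if and only if the nondecreasing sequence $(X_kx,x)$ is bounded. Arrange the vectors $(X_{k+1}-X_k)^{1/2}e_l$, where $k\ge1$ and $\{e_l\}$ is an orthonormal basis, in one sequence $\{g_i\}$. Then
\begin{equation}\label{test}
f\in\cR\quad\Longleftrightarrow\quad\sum_i|(\Lambda^{-n}f,g_i)|^2<\infty .
\end{equation}
Choose $j_1<j_2<\dots$ and unit vectors $u_i\in\cE\cap\cK_{j_i}$ so that $\sum_iq^{-j_i}\|g_i\|\le1/100$, and define
\[
Kf=\sum_iq^{-nj_i}(\Lambda^{-n}f,g_i)\,u_i .
\]
Then $\|K\|\le1/100$ and $\ran K\subseteq\cE\cap\cH^{n-1}$. By \eqref{test}, $Kf\in\cH^n$ if and only if $f\in\cR$. The adjoint
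\[
K^*h=\Lambda^{-n}\sum_iq^{-nj_i}(h,u_i)g_i
\]
maps $\cH$ into $\cH^n$. The two equivalences now follow from \eqref{key} with $e=Kf$. Positivity follows from \eqref{bounds}, and a bounded selfadjoint perturbation preserves closedness and the deficiency indices.
\end{proof}

\begin{corollary}\label{four}
Each dense operator range $\cD\ne\cH$ is the domain of closed positive definite operators of all four types {\rm(I)--(IV)}.
\end{corollary}
\begin{proof}
Let $A$ be a generator of $\cD$. Choose unit vectors $e_k\in\cK_{j_k}$, where $j_1<j_2<\dots$. Put $We_k=e_{2k}$, and let $W$ be the identity on the orthogonal complement of all the $e_k$. This isometry is admissible, and $\cE$ is spanned by the $e_k$ with odd $k$. The operator range $\cR_0=\dom S_W^2=\{f\in\cD:W\Lambda f\in\cD\}$ contains all $\cK_j$, so it is dense in $\cD$. By Proposition \ref{cut} with $n=1$, each operator range $\cR\subseteq\cR_0$ equals $\dom S^2$ for a closed positive definite $S$ with domain $\cD$. Take $h\in\cH\setminus\cD$. The choices
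\[
\cR_0,\qquad\{f\in\cR_0:(\Lambda f,h)=0\},\qquad\{f\in\cR_0:(f,h)=0\},\qquad\{0\}
\]
give the types (I)--(IV). The second manifold is dense in $\cH$ because the functional $(\Lambda f,h)$ on $\cR_0$ is unbounded in the norm of $\cH$.
\end{proof}

\section{The case of a thick domain}\label{sec4}

\begin{theorem}\label{thick}
Let $\cD$ be thick, let $n\ge2$, and let $\cR$ be a linear manifold. The following are equivalent:
\begin{enumerate}
\item[(i)] there is a closed symmetric $S$ with $\dom S=\cD$ and $\dom S^n=\cR$;
\item[(ii)] there is such an $S$ which is positive definite;
\item[(iii)] $\cR$ is $n$-subordinate to $\cD$.
\end{enumerate}
If $A$ is a generator of $\cD$ with $\cR\subseteq\dom A^n$, then in {\rm(ii)} one can also require $\dom S^k=\dom A^k$ for all $k<n$.
\end{theorem}
\begin{proof}
By Lemma \ref{nec} only (iii)$\Rightarrow$(ii) needs a proof. Let $\cR\subseteq\dom A^n$. Since $\cD$ is thick, we can choose $q$ so that $\dim\cK_j\to\infty$. Take nondecreasing integers $m_j\to\infty$ with $0\le m_j\le\dim\cK_j$, and orthonormal vectors $e_{j,k}\in\cK_j$, $1\le k\le m_j$. Put $We_{j,k}=e_{j+1,k}$, and let $W$ be the identity on the orthogonal complement of all the $e_{j,k}$.

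The isometry $W$ is admissible, and $\cE$ is spanned by the $e_{j,k}$ with $m_{j-1}<k\le m_j$, where $m_{-1}=0$. Moreover, $W\Lambda f\in\cH^s$ if and only if $f\in\cH^{s+1}$. Proposition \ref{cut}, applied with $n-1$ in place of $n$, gives a closed positive definite $S$ on $\cD$ such that
\[
Sf\in\cH^k\Longleftrightarrow f\in\cH^{k+1}\quad(k\le n-2),\qquad
Sf\in\cH^{n-1}\Longleftrightarrow f\in\cH^n\cap\cR=\cR .
\]
By induction $\dom S^k=\cH^k$ for $k<n$, and then $\dom S^n=\cR$.
\end{proof}

\begin{corollary}\label{single}
Let $n\ge2$. For a linear manifold $\cR$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\cR=\dom S^n$ for a closed densely defined symmetric operator $S$;
\item[(ii)] $\cR=\dom S^n$ for a closed densely defined positive definite operator $S$;
\item[(iii)] $\cR$ is an operator range and is not a subspace of finite nonzero codimension.
\end{enumerate}
\end{corollary}
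\begin{proof}
Assume (i). If $\cR$ is a subspace of finite codimension, then $\dom S\supseteq\cR$ is closed. Thus $\dom S=\cH$ and $\cR=\cH$. Together with Lemma \ref{nec} this gives (iii).

Assume (iii). If $\cR=\cH$, take $S=I$. Otherwise $\cR=\ran X$, where $X\ge0$ is bounded and is not a Fredholm operator. Hence there is an orthonormal sequence $\{e_k\}$ with $\|Xe_k\|\le2^{-k}$. Let $Ae_k=ke_k$, and let $A$ be the identity on the orthogonal complement of this sequence. Then $\dom A$ is thick. Since $\sum_kk^{2n}|(Xx,e_k)|^2<\infty$ for all $x$, we have $\cR\subseteq\dom A^n$, and Theorem \ref{thick} gives (ii).
\end{proof}

\begin{theorem}\label{sharp}
For a dense operator range $\cD$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\cD$ is thick;
\item[(ii)] each operator range which is $2$-subordinate to $\cD$ equals $\dom S^2$ for a closed symmetric $S$ with domain $\cD$.
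\end{enumerate}
\end{theorem}
\begin{proof}
It remains to prove (ii)$\Rightarrow$(i). Let $A$ be a generator, let $e\ne0$, and choose $S$ with
\[
\dom S=\cD,\qquad\dom S^2=\{f\in\dom A^2:(Af,e)=0\}.
\]
This manifold is not a core of $S$. By Lemma \ref{nec} the bounded operator $V=(S+\I I)A^{-1}$ has $\dim\ker V^*=\infty$. Further, $\|Vx\|\ge2\delta\|x\|$ for some $\delta>0$, and $V$ maps $\cD\cap\{e\}^\perp$ into $\cD$. By the closed graph theorem, $\|AVx\|\le c\delta\|Ax\|$ on this manifold for some $c>1$.

Let $P(t)=E_A([1,t])$ and $V_t=P(t)V\uphar P(t)\cH$. The compression of $S$ to $P(t)\cH$ is bounded and selfadjoint, so $V_t$ is invertible. For $x\in P(t/c)\cH$ with $x\perp e$ we have
\[
\|P(t)^\perp Vx\|\le t^{-1}\|AVx\|\le\delta\|x\|,\quad\mbox{whence}\quad\|V_tx\|\ge\delta\|x\| .
\]
Therefore each subspace on which $\|V_tx\|\le\delta\|x\|/2$ has dimension at most $1+\dim\ran E_A((t/c,t])$. The same holds for $V_t^*$, because $V_t^*V_t$ and $V_tV_t^*$ are unitarily equivalent.

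Now let $\sF\subset\ker V^*$ be finite-dimensional. As $t\to\infty$, we have $P(t)h\to h$ and $V_t^*P(t)h=-P(t)V^*P(t)^\perp h\to0$ uniformly on the unit sphere of $\sF$. Hence $\dim\sF\le1+\dim\ran E_A((t/c,t])$ for all large $t$. Since $\dim\sF$ is arbitrary, $\cD$ is thick.
\end{proof}

\section{The case of a compactly embedded domain}\label{sec5}

In this section the embedding $\cD\hookrightarrow\cH$ is compact. If $S$ is closed and symmetric with domain $\cD$, the injective semi-Fredholm operators $S\pm\I I:\cD\to\cH$ differ by a compact operator. So the deficiency indices of $S$ are equal. For an operator range $\cR\subseteq\cD$ and $j\ge1$ put
\[
a_j=\inf_{\substack{\sL\subset\cD\\ \dim\sL=j}}\ \max_{0\ne f\in\sL}\frac{\|f\|_\cD}{\|f\|},\qquad
b_j=\inf_{\substack{\sL\subset\cR\\ \dim\sL=j}}\ \max_{0\ne f\in\sL}\frac{\|f\|_\cR}{\|f\|_\cD},
\]
with $b_j=\infty$ for $j>\dim\cR$. These are the reciprocals of the singular numbers of the two embeddings, and $a_j\to\infty$.

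\begin{theorem}\label{compact}
Let $\cD$ be compactly embedded in $\cH$, let $\cR\subseteq\cD$ be an operator range, and let $m\in\{0,1,\dots,\infty\}$. The following are equivalent:
\begin{enumerate}
\item[(i)] there is a closed symmetric operator $S$ with deficiency indices $(m,m)$ such that $\dom S=\cD$ and $\dom S^2=\cR$;
\item[(ii)] there is such an $S$ which is positive definite;
\item[(iii)] the following three conditions hold with some constant $C$:
\begin{enumerate}
\item[(A)] $\cR$ is $2$-subordinate to $\cD$;
\item[(B)] $\limsup_{j\to\infty}a_{j+k}/b_j<C$ for each integer $k$ with $0\le k\le m$;
\item[(C)] if $m<\infty$, then $\cR$ is dense in $\cD$, and for each $t\ge1$ there is a linear manifold $\cD_t$ of codimension at most $m$ in $\cD$ such that for every $f\in\cD_t$ one can find $u\in\cR$ with
\[
\|f-u\|\le Ct^{-1}\|f\|_\cD,\qquad\|u\|_\cR\le Ct\|f\|_\cD .
\]
\end{enumerate}
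\end{enumerate}
\end{theorem}

A change of the norms in $\cD$ and $\cR$ affects only the constant $C$. The estimates in (C) form a Jackson inequality, cf.\ \cite[Chapter 7]{BL}, required up to codimension $m$. The proof occupies the next three subsections.

\subsection{Necessity}
Assume (i), and take $\|f\|_\cD=\|(S+\I I)f\|$ and $\|f\|_\cR=\|(S+\I I)^2f\|$. Condition (A) and the density in (C) follow from Lemma \ref{nec}.

Let $\sM=\ran(S+\I I)$. Then $(S+\I I)\cR=\cD\cap\sM$, cf.\ \cite[Lemma 1.1]{Arl24}. So, if $b_j<\infty$, there is a $j$-dimensional subspace $\sL\subset\cD\cap\sM$ on which $\|g\|_\cD\le2b_j\|g\|$. Let $k\le m$ be an integer. Since $\dim\sM^\perp\ge k$ and $\cD$ is dense, there is a $k$-dimensional subspace $\sF\subset\cD$ on which $\|P_\sM h\|\le\|h\|/2$. Choose $\tau$ with $\|h\|_\cD\le\tau\|h\|$ on $\sF$. For $g\in\sL$ and $h\in\sF$,
\[
\|g+h\|^2\ge\tfrac12(\|g\|^2+\|h\|^2),\qquad\|g+h\|_\cD^2\le(4b_j^2+\tau^2)(\|g\|^2+\|h\|^2).
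\]
Hence $a_{j+k}^2\le8b_j^2+2\tau^2$. Since $a_j\to\infty$, condition (B) holds with $C=3$.

For $m<\infty$ put $\cD_t=\cD\cap\ran(S+\I tI)$. If $f=(S+\I tI)v\in\cD_t$, then $v\in\cR$. Let $u=\I tv$ and $w=(S+\I I)v$. From
\[
\|f\|_\cD^2=\|(S+\I tI)w\|^2=\|Sw\|^2+t^2\|w\|^2
\]
we get $\|f-u\|=\|Sv\|\le\|w\|\le t^{-1}\|f\|_\cD$ and $\|u\|_\cR=t\|(S+\I I)w\|\le t\|f\|_\cD$. This proves (C).

\subsection{Nests of subspaces}
We use the notations of Section \ref{sec3} for a generator $A$ of $\cD$. All $\cK_j$ are now finite-dimensional. A \textit{nest} is a nondecreasing sequence $\{\sL_j\}_{j\ge0}$ of finite-dimensional subspaces. Its approximation space is
\[
\cA\{\sL_j\}=\Big\{x\in\cH:\sum_jq^{2j}\dist(x,\sL_j)^2<\infty\Big\}.
\]
Clearly, $\cA\{U\sL_j\}=U\cA\{\sL_j\}$ for every invertible operator $U$.

\begin{lemma}\label{exact}
Let $\{\sM_j\}$ be a nest with dense union and with $\sM_j\subseteq P_j\cH$. Suppose that the codimensions $m_j$ of $\sM_j$ in $P_j\cH$ are nondecreasing, and put $m_{-1}=0$. Then there is an admissible isometry $W$ such that $\dim(\cE\cap\cK_j)=m_j-m_{j-1}$ and
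\[
Wx\in\cH^1\quad\Longleftrightarrow\quad x\in\cA\{\sM_j\}.
\]
\end{lemma}
\begin{proof}
Let $\sF_0=\sM_0$ and $\sF_j=\sM_j\ominus\sM_{j-1}$. Then $\cH=\bigoplus_j\sF_j$ and
\[
\dim\sF_j=\dim\cK_j-(m_j-m_{j-1})\le\dim\cK_j .
\]
So there is a polar decomposition $\Delta_j\uphar\sF_j=\theta_jG_j$ with $G_j\ge0$ in $\sF_j$ and an isometry $\theta_j:\sF_j\to\cK_j$. Put $W=\sum_j\theta_jP_{\sF_j}$. Then $W^*P_j\cH=\sM_j\subseteq P_j\cH$, the compression of $W$ to $\cK_j$ is $\theta_jG_j\theta_j^*\ge0$, and $\cE=\bigoplus_j(\cK_j\ominus\theta_j\sF_j)$. Finally, $\|P_j^\perp Wx\|=\dist(x,\sM_j)$, and \eqref{tails} applies.
\end{proof}

The next lemma moves a nest into the subspaces $P_j\cH$.

\begin{lemma}\label{straight}
Let $\{\sL_j\}$ be a nest whose projections $\Pi_j=P_{\sL_j}$ satisfy
\begin{equation}\label{decay}
\|P_i^\perp\Pi_j\|\le\tfrac1{10}\,2^{j-i}\qquad(i\ge j).
\end{equation}
Then there is an invertible operator $U$ with $U\sL_j\subseteq P_j\cH$ for all $j$, such that $\Lambda^{-1}UA$ extends to an invertible operator $T$ with $T\cD=T^*\cD=\cD$.
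\end{lemma}
\begin{proof}
Put $Y_j=P_j^\perp\Pi_j$ and
\[
Nx=\sum_{j\ge0}\Delta_{j+1}(I-Y_jY_j^*)^{-1}Y_jP_jx .
\]
With $\Pi_{-1}=0$, the estimate \eqref{decay} gives
\begin{align*}
\|Y_jP_jx\|&\le\|P_j^\perp\Pi_jx\|+\|\Pi_jP_j^\perp x\|\\
&\le\frac1{10}\sum_{l\le j}2^{l-j}\|(\Pi_l-\Pi_{l-1})x\|+\frac1{10}\sum_{i\ge j}2^{j-i}\|\Delta_{i+1}x\| .
\end{align*}
By Young's inequality for convolutions, $\|N\|\le(1-10^{-2})^{-1}\cdot\frac4{10}<\frac12$. Thus $U=I-N$ is invertible.

Since $Y_jP_j\Pi_j=(I-Y_jY_j^*)Y_j$, we have $\Delta_{j+1}N\Pi_j=\Delta_{j+1}\Pi_j$, that is, $\Delta_{j+1}U\Pi_j=0$. For $i\ge j$ it follows that $\Delta_{i+1}U\Pi_j=\Delta_{i+1}U\Pi_i\Pi_j=0$. Hence $U\sL_j\subseteq P_j\cH$.

The operator $N^*$ is upper triangular. By Lemma \ref{upper}, $U^*$ is a bijection of $\cH^1$ and of $\cH^2$. Therefore $AU^*\Lambda^{-1}$ is invertible and maps $\cD$ onto $\cD$. Its adjoint $T$ extends $\Lambda^{-1}UA$, and the latter operator also maps $\cD$ onto $\cD$.
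\end{proof}

\subsection{Sufficiency}
Assume (iii). Fix a generator $A$ with $\cR\subseteq\dom A^2$, and choose the norms so that $\|f\|_\cD=\|Af\|$ and $\|f\|_\cR\ge\|A^2f\|$. Let $B\ge I$ be the selfadjoint operator in the closure of $A\cR$ with
\[
\dom B=A\cR,\qquad\|BAf\|=\|f\|_\cR .
\]
Then $\|Ax\|\le\|Bx\|$ on $\dom B$. So $A$ and $B$ have discrete spectra, with eigenvalues $a_j$ and $b_j$. Let $Q(t)$ be the orthogonal projection in $\cH$ onto the span of the eigenvectors of $B$ with eigenvalues at most $t$. Denote by $\nu_A(t)$ and $\nu_B(t)$ the ranks of $P(t)$ and $Q(t)$. We have
\begin{equation}\label{PQ}
\|P(s)^\perp Q(t)\|\le t/s .
\end{equation}
Condition (B) implies that for each integer $k\le m$
\begin{equation}\label{count}
\nu_A(t)\ge\nu_B(t/C)+k\quad\mbox{for all large }t .
\end{equation}
Indeed, let $a_{j+k}\le Cb_j$ for $j\ge j_0\ge 1$, and put $j=\nu_B(t/C)$. If $j\ge j_0$, then $a_{j+k}\le t$. If $j<j_0$, then \eqref{count} holds as soon as $t\ge a_{j_0+k}$.

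\begin{lemma}\label{jackson}
Let $m<\infty$ and $0<\eps<1$. For all sufficiently large $r$ and all $s\ge1$ there is a subspace $\sG\subseteq Q(rs)\cH$ such that $\dim\sG\ge\nu_A(s)-m$ and $\|P(s)^\perp P_\sG\|\le\eps$.
\end{lemma}
\begin{proof}
Choose an integer $p\ge2$ with
\[
3C/p+(1+2C)\sqrt{(m+1)/p}\le\eps^2,
\]
and let $r\ge p^{2p}$. We claim that each $(m+1)$-dimensional subspace $\sF\subseteq P(s)\cH$ contains a unit vector $x$ with $\|Q(rs)^\perp x\|\le\eps$.

Put $\tau_i=sp^{2i}$. The projections $Q(\tau_{i+1})-Q(\tau_i)$, $0\le i<p$, are mutually orthogonal. Summing the squares of the Hilbert--Schmidt norms of their restrictions to $\sF$, we find an index $i$ with
\[
\|(Q(\tau_{i+1})-Q(\tau_i))P_\sF\|\le\sqrt{(m+1)/p}.
\]
Let $t=p\tau_i$, so that $\tau_{i+1}=pt$. Since $A\cD_t$ has codimension at most $m$ in $\cH$, there is a unit vector $x\in\sF$ with $z:=x-Q(\tau_i)x\in A\cD_t$. We have
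\[
\|z\|\le1,\qquad\|Az\|\le s+\tau_i\le2t/p,\qquad\|Q(pt)z\|\le\sqrt{(m+1)/p}.
\]
Apply (C) to $f=A^{-1}z$ and put $y=Au$. Then
\[
\|A^{-1}(z-y)\|\le C/t,\qquad\|Ay\|\le\|By\|\le Ct .
\]
It follows that $\|Q(pt)^\perp y\|\le C/p$ and
\[
\|y\|\le\|P(t)z\|+\|P(t)(z-y)\|+\|P(t)^\perp y\|\le1+2C .
\]
Consequently,
\begin{align*}
\|z\|^2&=(Az,A^{-1}(z-y))+(Q(pt)z,y)+(z,Q(pt)^\perp y)\\
&\le2C/p+(1+2C)\sqrt{(m+1)/p}+C/p\le\eps^2 .
\end{align*}
Since $\|Q(rs)^\perp x\|\le\|z\|$, the claim is proved.

By the min-max principle, $P(s)Q(rs)P(s)$ has at least $\nu_A(s)-m$ eigenvalues in $[1-\eps^2,1]$. The operator $Q(rs)P(s)Q(rs)$ has the same nonzero eigenvalues, and we take for $\sG$ the span of the corresponding eigenvectors.
\end{proof}

\textit{Step 1: a nest adapted to $\cR$.}
Fix $r\ge\max\{100,C\}$. If $m<\infty$, take $r$ so large that Lemma \ref{jackson} applies with $\eps=1/20$. Put $q=r^2$. We construct a nest which satisfies \eqref{decay} and
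\begin{equation}\label{between}
Q(t_j/r)\cH\subseteq\sL_j\subseteq Q(rt_j)\cH .
\end{equation}

If $m=\infty$, let $t_0=1$ and $\sL_j=Q(t_j/r)\cH$. Then \eqref{decay} follows from \eqref{PQ}, and $\nu_A(t_j)-\dim\sL_j\to\infty$ by \eqref{count}.

If $m<\infty$, choose $t_0$ so that \eqref{count} with $k=m$ holds for $t\ge t_0$. Let $\sG$ be given by Lemma \ref{jackson} for $s=t_j$. The intersection $\sG\cap\ker Q(t_j/r)$ has dimension at least
\[
\nu_A(t_j)-m-\nu_B(t_j/r)\ge0 .
\]
Choose in it a subspace $\sG_j$ of exactly this dimension, and put $\sL_j=Q(t_j/r)\cH\oplus\sG_j$. Then \eqref{between} holds and $\dim\sL_j=\nu_A(t_j)-m$. Since $rt_j=t_{j+1}/r$, these subspaces form a nest. By \eqref{PQ},
\[
\|P_j^\perp\Pi_j\|\le r^{-1}+\tfrac1{20},\qquad\|P_i^\perp\Pi_j\|\le r^{1-2(i-j)}\quad(i>j),
\]
so \eqref{decay} holds. The union of the $\sL_j$ is dense, because $A\cR$ is dense in $\cH$.

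In both cases \eqref{between} gives $\cA\{\sL_j\}=\dom B=A\cR$. Let $U$ and $T$ be given by Lemma \ref{straight}, and put $\sM_j=U\sL_j\subseteq P_j\cH$. Then
\begin{equation}\label{TR}
\Lambda^{-1}\cA\{\sM_j\}=\Lambda^{-1}UA\cR=T\cR .
\end{equation}

\textit{Step 2: a solution for the pair $(\cD,T\cR)$.}
If $m<\infty$, Lemma \ref{exact} applies to $\{\sM_j\}$ with $m_j=m$ for all $j\ge0$. By Proposition \ref{model} and \eqref{TR}, the operator $S_1=S_W$ has deficiency indices $(m,m)$ and $\dom S_1^2=T\cR$.

If $m=\infty$, we first enlarge the nest. The codimension of $\sM_j$ in $P_j\cH$ tends to infinity. Choose nondecreasing integers $i(j)\to\infty$, $-1\le i(j)\le j$, which grow so slowly that the codimension $c_j$ of
\[
\sM_j'=\sM_j+P_{i(j)}\cH
\]
in $P_j\cH$ still tends to infinity. The union of the $\sM_j'$ is dense. The numbers $m_j=\min_{i\ge j}c_i$ are nondecreasing and tend to infinity, and $m_j=c_j$ for infinitely many $j$. For these $j$ put $\sM_j''=\sM_j'$.

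The remaining $\sM_j''$ are defined by descending induction from the next such index. If $m_j<c_j$, then $m_j=m_{j+1}$. Hence $\sM_{j+1}''\cap P_j\cH$ has codimension at most $m_j$ in $P_j\cH$, and it contains $\sM_j'$. So we can choose $\sM_j''$ of codimension $m_j$ in $P_j\cH$ with
\[
\sM_j'\subseteq\sM_j''\subseteq\sM_{j+1}''\cap P_j\cH .
\]
Apply Lemma \ref{exact} to the nest $\{\sM_j''\}$. The resulting $W$ satisfies the hypothesis of Proposition \ref{cut}. By \eqref{TR} and $\sM_j\subseteq\sM_j''$, we have $W\Lambda f\in\cH^1$ for all $f\in T\cR$. Proposition \ref{cut} with $n=1$ now gives a closed positive definite $S_1$ on $\cD$ with infinite deficiency indices and $\dom S_1^2=T\cR$.

\textit{Step 3: a congruence.}
Put $S=T^*S_1T$. This operator is closed and positive definite, $\dom S=T^{-1}\cD=\cD$, and $\ran S=T^*\ran S_1$ has codimension $m$. Since $T^*\cD=\cD$, for $f\in\cD$ we have
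\[
Sf\in\cD\ \Longleftrightarrow\ S_1Tf\in\cD\ \Longleftrightarrow\ Tf\in T\cR .
\]
Thus $\dom S^2=\cR$, and Theorem \ref{compact} is proved.\hfill$\square$

\begin{remark}
The conditions can be very restrictive. Let $A$ have the simple eigenvalues $a_j=2^{2^j}$ with an orthonormal basis of eigenvectors $e_j$, and let $\cD=\dom A$, $\cR=\dom A^s$, $s\ge2$. Then \textit{the pair $(\cD,\cR)$ is realized if and only if $s-1$ is a power of $2$.} Indeed, $b_j=a_j^{s-1}$ and $a_{j+k}=a_j^{2^k}$, so (B) means that $m<\infty$ and $2^m\le s-1$. If $2^m=s-1$, then (C) holds with $\cD_t$ the orthogonal complement in $\cD$ of the at most $m$ vectors $e_j$ with $a_j\le t<b_j$. Conversely, (C) with $t=(a_{j+m}b_j)^{1/2}$, applied to a nonzero $f\in\cD_t$ in the span of $e_j,\dots,e_{j+m}$, gives $1\le2C(a_{j+m}/b_j)^{1/2}$. This excludes $2^m<s-1$.
\end{remark}

\section{Domains of all powers in a Hilbert scale}\label{sec6}

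Let $A\ge I$ be selfadjoint, and assume that for some $c>1$
\begin{equation}\label{doubling}
\dim\ran E_A((t,ct])\ge\dim\ran E_A([1,t])\quad\mbox{for all large }t .
\end{equation}
For the standard generator of the Sobolev scale on $\dR^d$ both dimensions are infinite. On a closed Riemannian manifold \eqref{doubling} follows from Weyl's law.

\begin{theorem}\label{all}
Let $A$ satisfy \eqref{doubling}, let $0=s_0<s_1<s_2<\dots$, and put
\[
\gamma_n=\frac{s_{n+2}-s_{n+1}}{s_{n+1}-s_n},\qquad n\ge0 .
\]
The following are equivalent:
\begin{enumerate}
\item[(i)] there is a closed symmetric $S$ with $\dom S^n=\dom A^{s_n}$ for all $n\ge1$;
\item[(ii)] there is such an $S$ which is positive definite;
\item[(iii)] $1\le\gamma_0\le\gamma_1\le\gamma_2\le\dots$.
\end{enumerate}
\end{theorem}
\begin{proof}
Replacing $A$ by $A^{s_1}$, we may assume that $s_1=1$. We use the notations of Section \ref{sec3} with $q\ge\max\{c^2,10^4\}$, and with $t_0$ so large that \eqref{doubling} holds for $t\ge t_0$ and $\cK_0\ne\{0\}$.

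(i)$\Rightarrow$(iii). Put $V=S+\I I$, $s_{-1}=-1$ and $\beta_n=s_{n+1}-s_n$ for $n\ge-1$. For $n\ge0$ the norms $\|V^nf\|$ and $\|f\|_{s_n}$ are equivalent. Hence so are $\|Vf\|_{s_n}$ and $\|f\|_{s_{n+1}}$. The equality $(Vf,g)=(f,(S-\I I)g)$ shows that the upper estimate $\|Vf\|_{s_n}\le{\rm const}\,\|f\|_{s_{n+1}}$ holds for $n=-1$ as well.

Fix $n\ge0$ and let $\theta=\beta_{n-1}/(\beta_{n-1}+\beta_n)$, so that $s_n=(1-\theta)s_{n-1}+\theta s_{n+1}$. For a unit vector $f\in\cK_j$ H\"older's inequality gives
\[
q^{js_{n+1}}\le C_1\|Vf\|_{s_n}\le C_1\|Vf\|_{s_{n-1}}^{1-\theta}\|Vf\|_{s_{n+1}}^{\theta}\le C_2\,q^{j((1-\theta)s_n+\theta s_{n+2})},
\]
where the constants do not depend on $j$. Letting $j\to\infty$, we obtain $\beta_n\le\theta(\beta_n+\beta_{n+1})$, that is, $\beta_n^2\le\beta_{n-1}\beta_{n+1}$. Since $\beta_{-1}=\beta_0$, this is (iii).

(iii)$\Rightarrow$(ii). If all $\gamma_n$ equal $1$, take $S=A$. Otherwise let $\cI=\{n:\gamma_n>1\}$ and $\gamma=\min_{n\in\cI}\gamma_n>1$. Let $\Psi$ be the function on $[0,\infty)$ which coincides on $[s_n,s_{n+1}]$ with
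\[
\ell_n(\sigma)=s_{n+1}+\gamma_n(\sigma-s_n).
\]
Then $\Psi(s_n)=s_{n+1}$. By (iii) the function $\Psi$ is convex, and $\Psi(\sigma)$ is the largest of the numbers $\sigma+1$ and $\ell_n(\sigma)$, $n\in\cI$. In particular, $\ell_n(0)\le1$. It suffices to construct a closed positive definite $S$ on $\cH^1$ such that
\begin{equation}\label{goal}
Sf\in\cH^\sigma\quad\Longleftrightarrow\quad f\in\cH^{\Psi(\sigma)}\qquad(f\in\cH^1,\ \sigma\ge0),
\end{equation}
for then $\dom S^n=\cH^{s_n}$ by induction.

By \eqref{doubling} and $q\ge c^2$, for each $i\ge1$ there are two isometries $J_i,J_i':P_{i-1}\cH\to\cK_i$ with orthogonal ranges. Put $W=\sum_jJ_{j+1}'\Delta_j$. This isometry is admissible, $\ran J_i\subseteq\cE$, and $W\Lambda f\in\cH^\sigma$ if and only if $f\in\cH^{\sigma+1}$. With $\eps=1/100$ define numbers $\kappa_{ij}\ge0$ for $i>j$ and an operator $K$ on $\cH^1$ by
\[
\kappa_{ij}^2=\eps^2\sum_{n\in\cI,\ \lfloor\gamma_nj\rfloor+1=i}2^{-n-1}q^{2j\ell_n(0)},\qquad
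Kf=\sum_{i>j}\kappa_{ij}J_i\Delta_jf .
\]
The terms of the last sum are mutually orthogonal. So for each real $\sigma$
\[
\|Kf\|_\sigma^2=\sum_j\mu_j(\sigma)\|\Delta_jf\|^2,\qquad
\mu_j(\sigma)=\eps^2\sum_{n\in\cI}2^{-n-1}q^{2j\ell_n(0)+2\sigma(\lfloor\gamma_nj\rfloor+1)} .
\]
For $s\ge0$ we have $\mu_j(-s)\le\eps^2q^{2j(1-\gamma s)}$, that is,
\begin{equation}\label{negative}
\|Kf\|_{-s}\le\eps\|f\|_{1-\gamma s}.
\end{equation}
In particular, $K$ is well defined and maps $\cH^1$ into $\cE$. For fixed $\sigma\ge0$,
\[
\eps^2\sum_{n\in\cI}2^{-n-1}q^{2j\ell_n(\sigma)}\le\mu_j(\sigma)\le q^{2\sigma}q^{2j\Psi(\sigma)} .
\]
Thus $q^{2j(\sigma+1)}+\mu_j(\sigma)$ lies between two positive multiples of $q^{2j\Psi(\sigma)}$, uniformly in $j$. By \eqref{key},
\begin{equation}\label{half}
S_Wf+Kf\in\cH^\sigma\quad\Longleftrightarrow\quad f\in\cH^{\Psi(\sigma)} .
\end{equation}

By duality, \eqref{negative} shows that $\cH^1\subseteq\dom K^*$ and
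\begin{equation}\label{adjoint}
\|K^*g\|_{\gamma s-1}\le\eps\|g\|_s\qquad(g\in\cH^s,\ s\ge1).
\end{equation}
Put $S=S_W+K+K^*$ on $\cH^1$. From \eqref{negative} and \eqref{adjoint} we get
\[
\|Kf\|+\|K^*f\|\le2\eps\|f\|_1,\qquad|(Kf,f)|\le\eps\|f\|_{1/2}^2 .
\]
In view of \eqref{bounds}, the symmetric operator $S$ is closed and positive definite.

If $f\in\cH^{\Psi(\rho)}\subseteq\cH^{\rho+1}$, then $K^*f\in\cH^{\rho+\gamma-1}$ by \eqref{adjoint}. Together with \eqref{half} this proves the implication $\Leftarrow$ in \eqref{goal}. Conversely, let $Sf\in\cH^\sigma$ and $f\in\cH^{\Psi(\rho)}$. Then
\[
S_Wf+Kf=Sf-K^*f\in\cH^{\rho'},\qquad\rho'=\min\{\sigma,\rho+\gamma-1\},
\]
so $f\in\cH^{\Psi(\rho')}$ by \eqref{half}. Starting from $\rho=0$, we reach $\rho'=\sigma$ in finitely many steps. This proves \eqref{goal}.
\end{proof}

\begin{remark}
The theorem remains true when only $\dom S,\dots,\dom S^N$ are prescribed, with (iii) replaced by $1\le\gamma_0\le\dots\le\gamma_{N-2}$. The proof of these inequalities uses no higher powers, and a finite sequence satisfying them can be continued with constant $\gamma_n$. For $s_1=1$ and $s_2=3$ the criterion is $s_3\ge7$.
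\end{remark}

\end{document}
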